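# A simpler proof of Smith's embedding theorem for higher rank quiver 3-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith proved that the CY₃ category of the Fock–Goncharov quiver of a triangulated surface, with a suitable generic potential, embeds in the Fukaya category of a threefold fibred in $A_m$-surfaces. We give a simpler proof. We describe the spectral curve, up to isotopy, by explicit linear and quadratic formulas. The Lagrangian spheres lie over discs swept out by straight segments, and their Floer degrees are sums of angles. This gives the embedding without counting any holomorphic curve. The potential is generic because a circle action forces the relevant polygons into the spectral curve, where they can be listed.

## 1. Introduction

Let $S$ be a closed Riemann surface of genus $g\ge1$ and $D\subset S$ a non-empty finite set. Let $m\ge1$ and $n=m+1$. We work over the complex Novikov field $\mathbb K$, with variable $q$.

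**The threefold.** Write $K_S(D)=\mathcal L_1\otimes\mathcal L_2$, put $\mathcal A=\mathcal L_1^n(-D)$ and $\mathcal B=\mathcal L_2^n$, and let $\delta\in H^0(\mathcal O(D))$ define $D$. Let $P(b)=b^n-\sum_{l=2}^n\phi_lb^{n-l}$ with $\phi_l\in H^0(K_S(D)^l)$. We assume that $P$ is *generic*: its discriminant has only simple zeros, none in $D$. Then
$$Y=\{\delta ac=P(b)\}\subset\mathcal W=\mathcal A\oplus K_S(D)\oplus\mathcal B$$
is a smooth threefold, with complex structure $I$ and projection $\pi:Y\to S$. Each fibre over $D$ consists of $n$ disjoint planes.

We grade Lagrangians using the holomorphic volume form. Away from $D$ it is $\frac{da}{a}\wedge db\wedge dz$, where covectors are written $b\,dz$. The circle acts by $(a,c)\mapsto(e^{it}a,e^{-it}c)$, and its fixed locus is the spectral curve $\Sigma=\{a=c=P(b)=0\}$.

**The quiver.** Let $\Delta$ be an ideal triangulation of $(S,D)$ without self-folded triangles. Cut each triangle into $n^2$ small ones. Those pointing the same way as the large one are white, and the others are black. The vertices of the quiver $Q$ are the vertices of the subdivision outside $D$. Its arrows are the sides of the black triangles, oriented clockwise. (Reversing the arrows gives the quiver of the mirror image of $\Delta$, so this convention does not affect the theorem.)

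The *primitive* cycles of $Q$ are:

- the black triangles;
- the white triangles and quadrilaterals, which are the other complementary regions of $Q$ that miss $D$;
- the *rings*: for $p\in D$ and $1\le j\le m$, the cycle going round $p$ at lattice distance $j$.

A cycle is *chordless* if its vertices are distinct and are joined by no arrows but its own.

A potential $W$ defines a strictly unital cyclic $A_\infty$-category $\mathcal C(Q,W)$ whose objects are the vertices. Its morphisms have as a basis the units in degree 0, the arrows in degree 1, and their duals in degrees 3 and 2. The coefficients of $W$ give the pairings $\langle\mu^{k-1}(x_{k-1},\dots,x_1),x_k\rangle$ of arrows. Gauge transformations, meaning automorphisms of the completed path algebra fixing the vertices, do not change its quasi-isomorphism type.

**Theorem.** *There is a non-empty open set $U\subset H^2(Y;\mathbb R)$ of classes of Kähler forms $\omega$ with the following property. For each $[\omega]\in U$ and each background class $\mathfrak b\in H^2(Y;\mathbb Z/2)$, there is a potential $W_{[\omega]}$ on $Q$ such that:*

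*(a) $\mathcal C(Q,W_{[\omega]})$ embeds fully faithfully in $\mathcal F((Y,\omega);\mathfrak b)$;*

*(b) $W_{[\omega]}$ is generic: every primitive cycle, and in particular every chordless cycle, has non-zero coefficient.*

**Previous work.** Goncharov [Go] conjectured such an embedding, and Abrikosov [Ab] constructed $Y$. Smith proved the case $m=1$ in [S1] and the general case in [S2], for a particular $\mathfrak b$. Part (a) is his Theorem 1.1, and (b) is the genericity statement that accompanies it. I know of no other proof. Christ [Ch] constructs related categories algebraically, for surfaces with boundary and no punctures.

**What is new.** The contribution is the proof, which uses no lemma of [S1] or [S2] and works for every $\mathfrak b$.

| Step | In [S2] | Here |
|---|---|---|
| Spectral curve | quoted braid monodromy computations | an explicit model, identified by Garside's theorem |
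| Spheres | matching spheres, and tripod spheres built from surgery cobordisms | matching spheres only, given by one formula |
| Gradings | deduced from the existence of rigid polygons | sums of angles |
| Genericity | Khovanov–Seidel's results, the Fukaya–Oh–Ohta–Ono surgery formula, a degeneration and a sign computation | one lemma in one complex variable, and the Riemann mapping theorem |

Sections 2–5 prove (a), and Section 6 proves (b). We avoid signs by removing finitely many hyperplanes from $U$. Like Smith, we do not determine the whole potential.

Several ideas are borrowed. Spheres over discs with boundary on $\Sigma$ appear in [Ab], and the reducible spectral curve of §3.2 in [GMN]. The path in §4 is the one Smith uses to redraw a tripod as a matching sphere. Section 5 adapts Donaldson's matching cycles [AMP; Se, §16g] and Thurston's trick of enlarging the base. Reading a potential from polygons on a curve goes back to [FHKV]; see also [CG].

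## 2. Kähler forms and Floer theory

**Lemma 1.** *Let $Y^\circ=Y\setminus\pi^{-1}(D)$. Then $H^2(Y^\circ;\mathbb R)=0$, and $H^2(Y;\mathbb R)$ is spanned by the planes over $D$.*

*Proof.* Put $S^\circ=S\setminus D$ and $\Sigma^\circ=\Sigma\cap Y^\circ$. The curve $\Sigma$ is connected, since $\pi_*\mathcal O_\Sigma=\bigoplus_{l=0}^{m}K_S(D)^{-l}$. The divisor $\{c=0\}\subset Y^\circ$ is $\Sigma^\circ\times\mathbb C$, with complement $V=S^\circ\times\mathbb C\times\mathbb C^*$. Consider the Gysin sequence
$$H^1(V)\to H^0(\Sigma^\circ)\to H^2(Y^\circ)\to H^2(V)\to H^1(\Sigma^\circ).$$
The first map is onto, as $dc/c$ has residue 1. The last is the pull-back from $H^2(V)\cong H^1(S^\circ)$, which is injective. So $H^2(Y^\circ)=0$. The Gysin sequence of $Y^\circ\subset Y$ gives the second claim. ∎

Choose Hermitian metrics on the summands of $\mathcal W$ that are flat near the branch points of $\Sigma\to S$. For a large area form $\omega_S$,
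$$\omega_0=\pi^*\omega_S+i\partial\bar\partial\log(1+|a|^2+|b|^2+|c|^2)$$
extends to a Kähler form on $\mathbb P(\mathcal W\oplus\mathcal O)$. Let $\bar Y$ be a projective resolution of the closure of $Y$ there. Every divisor is a difference of ample ones, so by Lemma 1 there are Kähler forms $\kappa_i$ on $\bar Y$ whose classes restrict to a basis of $H^2(Y;\mathbb R)$. We use the Kähler forms
$$\omega=\omega_0+N\pi^*\omega_S+\sum_i s_i\kappa_i,\qquad 0<s_i<s_*, \tag{1}$$
with $N$ large and $s_*$ small, both fixed in §5. Their classes fill an open set.

Our Lagrangians will be spheres lying over embedded arcs in $S\setminus D$. They will be Lagrangian for a form $\omega'$ that tames $I$ and differs from $\omega$ by the differential of a compactly supported form. Moser's argument identifies $(Y,\omega')$ with $(Y,\omega)$, so we work with $\omega'$. As in [S2], almost complex structures make $\pi$ holomorphic. All perturbations have compact support in $Y^\circ$.

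**Lemma 2.** *Polygons with the same corners and boundary on such spheres have the same base area, meaning the area of their projection to $S$ for any fixed area form. Holomorphic spheres and discs are constant. So is a holomorphic strip or triangle, possibly broken, whose corners are all the same point.*

*Proof.* The first claim holds because arcs are contractible and $\pi_2(S)=0$. For the same reason, each of the listed curves has base area zero, so it lies in a fibre. The form $\omega'$ is exact on $Y^\circ$ and on the planes over $D$, and the Lagrangians are simply connected. By Stokes' theorem the curve has zero energy. ∎

Polygons meet the planes over $D$ positively, so by Lemmas 1 and 2 their energy is bounded in terms of their corners. They also cannot escape to infinity. Indeed, rational curves in $\bar Y$ lie in fibres, where the pull-back of the hyperplane at infinity is nef. A Gromov limit touching that divisor would therefore have positive intersection number with it, whereas polygons in $Y$ have intersection number zero.

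The Fukaya category is thus defined by the classical methods of [Se]. We use three of its general properties.

* **(F1)** A graded sphere $L$ is an object for every $\mathfrak b$, and $HF^*(L,L)=H^*(S^3)$. For transverse spheres, $CF^*(L,L')$ is generated by $L\cap L'$ and graded by the Maslov index.
* **(F2)** Take pairwise transverse spheres and fix corners. If all $I$-holomorphic polygons with these corners are regular and rigid, and there are no broken ones, the corresponding structure constant is $\sum\pm q^{\omega'\text{-area}}$.
* **(F3)** A finite full subcategory with cohomology in non-negative degrees has a minimal model that is strictly unital and cyclic of dimension 3.

For (F3), the Fukaya category of closed Lagrangians has a proper Calabi–Yau structure [Gan, Theorem 2]. In characteristic zero this yields a cyclic minimal model ([KS, Theorem 10.7]; compare [Fu]), whose units can be made strict [Da, Proposition 4.8]. The constructions of [Se] and [Gan] are written under hypotheses, such as exactness, that serve to exclude bubbling and escape to infinity. We have excluded both directly. Smith's proof rests on the same foundations, and we do not reprove them.

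## 3. The spectral curve

Let $S'$ be $S$ minus small discs round $D$, and identify $K_S$ with $T^*S$ by taking real parts. A *braided surface* consists of a complex structure on the oriented surface $S'$ and a smooth surface in $T^*S'$ which is an $n$-fold simple branched cover of $S'$. We require that it be $\{b^2=z\}$ near each ramification point, for some holomorphic coordinate $z$ and fibrewise affine holomorphic coordinate $b$. Its points in a fibre are called *roots*.

The curve $\Sigma$ is an example. An isotopy of braided surfaces extends, by patching vector fields, to a fibre-preserving isotopy of $T^*S'$ that respects these local coordinates.

### 3.1 The model

Let $\zeta=e^{2\pi i/3}$, and read indices $k$ modulo 3. Identify each triangle of $\Delta$ with the equilateral triangle
$$T=\{z=x_0+x_1\zeta+x_2\zeta^2:\ x_k\ge0,\ x_0+x_1+x_2=n\}.$$
Label a small triangle by the integer parts $u=(u_0,u_1,u_2)$ of the coordinates of its interior points. Its centre is $z_u=\sum u_k\zeta^k$. Put $w=z-z_u$. A white triangle has $\sum u_k=n-1$ and vertices $w=\zeta^k$. A black triangle has $\sum u_k=n-2$ and vertices $w=-\zeta^k$.

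Over the small triangle $u$, the model consists of $n$ covectors $b\,dz$. These are the *parked roots*
$$b=(x_k-l)\,\zeta^{-k},\qquad k=0,1,2,\quad l=0,\dots,u_k-1,$$
and the *free roots*, which solve
$$b=\bar w\quad\text{(white)},\qquad\qquad b^2-\bar wb-w=0\quad\text{(black)}.$$
So the parked roots queue on the three rays $[1,\infty)\zeta^{-k}$, while one or two free roots move between the rays. The definition is invariant under the symmetries of $T$, so we make each check for $k=0$ only.

*Continuity.* On the side $\operatorname{Re}w=\frac12$ of a black triangle, the quadratic has roots $1$ and $\bar w-1$. These are the extra parked root and the free root of the adjacent white triangle.

*Distinctness.* Suppose a free root $b$ lies in $[1,\infty)$. In the white case $b=\bar w\le1$. In the black case $b^2=(b+1)\operatorname{Re}w\le(b+1)/2$. Either way $b=1$ and $x_0=u_0+1$, so the parked roots on this ray are at least 2. The discriminant $\bar w^2+4w$ of the quadratic vanishes only at $w=0$. Hence roots collide only over the centres of black triangles. Near each centre we multiply $\bar w$ by a radial cut-off, so that the equation becomes $b^2=w$.

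*Gluing.* On the vertical side $x_0=0$ the roots have distinct imaginary parts, that is, distinct tangential components. The neighbouring triangle of $\Delta$ carries the mirror image of the model, which has the same tangential components. In a thin collar of each side, shrink the normal components to zero. The pieces then match.

A $C^0$-small smoothing away from the branch points makes the model a braided surface.

### 3.2 Identifying the model

**Proposition 3.** *$\Sigma$ is isotopic to the model.*

*Proof.* The edges of $\Delta$ and the circles $\partial S'$ form a graph that cuts $S'$ into hexagonal faces. Along this graph take the line field that is tangent to the edges and radial on the circles. Call a braided surface *positive* if:

1. at each point of the graph, the roots take distinct values on this line, so that it makes sense to call two roots consecutive;
2. each face has paths from a boundary point to its branch points, disjoint except at their start, whose vanishing arcs are isotopic to segments joining consecutive roots.

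*Step 1: any two positive surfaces are isotopic.* Condition 1 is convex once the roots are ordered, so we may assume that the surfaces agree near the graph. Over a face, condition 2 writes their common boundary braid in two ways as a positive word in the Artin generators, with one letter for each path.

By Garside's theorem [Gar], two positive words for the same braid differ by a sequence of substitutions
$$\sigma_i\sigma_{i+1}\sigma_i\leftrightarrow\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad \sigma_i\sigma_j\leftrightarrow\sigma_j\sigma_i\quad(|i-j|>1).$$
Each substitution is obtained by bringing the last letter to the front with Hurwitz moves $(x,y)\mapsto(xyx^{-1},x)$. Hurwitz moves are changes of the system of paths. So we may assume that the two sequences of vanishing arcs agree.

This sequence determines the surface over the face up to isotopy relative to the boundary (see [APZ, §3]). Indeed, first match the branch points, their local coordinates and the paths. Over each path the vanishing arc determines the surface up to fibrewise isotopy. The rest of the face is a disc, and the configuration space of the plane has $\pi_2=0$.

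*Step 2: the model is positive.* We checked condition 1 on the edges. Near the corner $z=n$ the roots are close to $1,\dots,n$, so it also holds on the circles.

For condition 2, join each lattice point to a neighbour with larger $x_0$. Join each black centre $z_u$ to the lattice point $z_u+2$ by a horizontal segment. This gives an embedded tree rooted at the corner $z=n$. Perturb its branches to disjoint paths. On the way to $z_u+2$, the roots $x_0-u_0$ and $x_0-u_0-1$ remain neighbours on $[1,\infty)$. On the horizontal segment they stay real, and they collide at $z_u$. So the vanishing arc is the segment between them.

*Step 3: some holomorphic spectral curve is positive.* Glue copies of $\{|\operatorname{Im}z^{3/2}|\le1\}$ in the pattern of $\Delta$, midpoint to midpoint and isometrically for $\phi=z\,dz^2$. The ends are half-infinite cylinders. Filling them in gives a complex structure on $S$ with $\phi\in H^0(K_S(D)^2)$. Take the faces to be $\{|\operatorname{Re}z^{3/2}|\le1\}$, and identify our line field with the horizontal direction of $\phi$.

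Let $r$ run over $m,m-2,\dots,-m$. The polynomial $P_0=\prod_r(b-r\sqrt\phi)$ satisfies condition 1, and hence so do all nearby polynomials. Generic ones are dense by Bertini's theorem, since $K_S(D)^l$ has degree at least $2g$ and so is base-point free for $l\ge2$.

On one face, consider a small ball of holomorphic perturbations of $P_0$. Those whose discriminant has simple zeros form the complement of a proper analytic subset, which is path-connected. So it suffices to check condition 2 for one of them. For small $\epsilon>0$ put
$$P_1=\prod_r\bigl(b-r\sqrt z-\epsilon r^2\bigr).$$
This is a polynomial in $b$ and $z$, with real roots for $z\ge0$. The roots labelled $r$ and $r'$ meet only where $\sqrt z=-\epsilon(r+r')$. Thus collisions occur only at finitely many points of $[0,1)$, and no root is triple.

For $0<\epsilon'\ll\epsilon$ put $P_2=P_1+\epsilon'\partial_bP_1$ (a device of Nuij [Nu]). For $z\in[0,1]$ its roots are real and distinct. Indeed, each double root of $P_1$ is a root of $P_2$, and the equation $\partial_bP_1/P_1=-1/\epsilon'$ has one real solution for each distinct root of $P_1$.

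Perturb $P_2$ slightly to make it generic. Its branch points lie in small discs about the collision points of $P_1$. Over each such disc, the roots stay in disjoint round discs centred on $\mathbb R$, at most two in each. Take paths that run along the real axis from $z=1$ and leave it only inside the small disc containing their endpoint. Each vanishing arc then lies in one round disc, so it is isotopic to the segment joining two consecutive roots.

*Step 4.* The polynomials $P$ form a holomorphic vector bundle over the Teichmüller space of $(S,D)$. The generic ones are the complement of a proper analytic subset, so a path of them joins the curve of Step 3 to $\Sigma$. Trivialise the family along this path so that no branch point enters the removed discs. Together with Steps 1 and 2, this gives the isotopy. ∎

## 4. Discs and degrees

A *matching disc* for a braided surface is a smooth disc $M\subset T^*S'$ with the following properties.

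- It lies over an embedded path that joins two branch points and avoids the others.
- Over the interior of the path it is a smooth family of embedded arcs, each joining two roots and avoiding the rest.
- Near each end it has the form $\{(z,b)=(e^{2i\varphi}t,e^{i\varphi}s):s^2\le t\}$, with $s,t$ real.

Its *phase* is $\arg(i\,\dot b\,\dot z)\in\mathbb R/\pi\mathbb Z$, where the vector $\dot z$ is tangent to the path and the covector $\dot b$ is tangent to the arc. A *grading* is a continuous real lift $\theta$ of the phase.

We allow two kinds of intersection between graded discs $M$ and $M'$, and assign each a degree.

* *A crossing.* The paths cross transversally, and the arcs over the crossing meet only at a common endpoint, which they leave in different directions. Let $\alpha\in(0,\pi)$ be the clockwise angle from the first path to the second. Let $\beta\in(0,2\pi)$ be the clockwise angle from the first arc to the second. Put
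$$\deg(M,M')=(\theta'-\theta+\alpha+\beta)/\pi. \tag{2}$$
* *A common end.* The paths leave a branch point with clockwise angle $\psi\in(0,2\pi)$ from the first to the second. Put
$$\deg(M,M')=(\theta'-\theta+\tfrac32\psi)/\pi. \tag{3}$$

These numbers are integers and vary continuously, so they are invariant under isotopy. Also $\deg(M',M)=3-\deg(M,M')$.

**Proposition 4.** *$\Sigma$ has graded matching discs $M_v$, indexed by the vertices of $Q$, whose pairwise intersections correspond bijectively to the arrows. An arrow $v\to v'$ has $\deg(M_v,M_{v'})=1$. At most two paths pass through each crossing.*

*Proof.* By Proposition 3 we may work in the model. *Leg $k$* of a vertex $v$ is the segment from $v$ to $v+\zeta^k$, when the latter is the centre of a black triangle in $T$. We call that centre its *foot*.

Over leg 0, away from the foot, the two free roots are non-real conjugates in the closed unit disc. By symmetry, the *free segment* joining the free roots over leg $k$ has direction $i\zeta^{-k}$ and meets no other root. At $v$ it joins $\zeta^{-k-1}$ to $\zeta^{-k+1}$. So free segments over legs have phase 0. The smoothing in §3.1 changes phases arbitrarily little, and we ignore it.

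If $v$ lies on an edge of $\Delta$, it has one leg on each side. The free segments over these two legs form $M_v$, which we grade by $\theta=0$.

If $v$ is interior to $T$, we take the following path, with its corners rounded. Run along leg 1 from its foot towards $v$. Then make a *detour*: follow leg 0 at a small distance $\epsilon$ above it, go clockwise round its foot on a semicircle, and return at distance $\epsilon$ below it. Finally, follow leg 2 to its foot.

Over legs 1 and 2 use the free segments. At $v$ these are $[\zeta,1]$ and $[\zeta^{-1},1]$. Over the detour, continue the root $\zeta$ and join it by a straight segment to the innermost parked root on $[1,\infty)$. The moving root goes out in the upper half-plane, equals the principal value $\sqrt w$ on the semicircle, and returns in the lower half-plane to $\zeta^{-1}$. So these segments avoid the other roots and fit together into a disc $M_v$.

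Along this path we can take $\arg\dot z\in[-\pi,0]$ and $\arg\dot b\in(-\frac\pi2,\frac\pi2)$. Put $\theta=\frac\pi2+\arg\dot z+\arg\dot b$. Then $\theta=\frac\pi2-\frac\pi3-\frac\pi6=0$ on leg 1, and $\theta=\frac\pi2-\frac{2\pi}3+\frac\pi6=0$ on leg 2.

The paths meet only near the centres of black triangles. Let $v\to v'\to v''\to v$ be the vertices of one, at $w=-1,\ e^{i\pi/3},\ e^{-i\pi/3}$. The paths of $v'$ and $v''$ end at the centre, and so does that of $v$ if $v$ is on an edge. Each arrow between two such vertices gives a common end with $\psi=2\pi/3$ and $\theta=\theta'=0$. Its degree is 1.

If $v$ is interior, its path instead crosses the other two at $w=\epsilon e^{\pm i\pi/3}$. There the arcs share only the endpoint $\sqrt w$. As $\epsilon\to0$, the grading of $M_v$ at these points tends to $\pm\pi/3$. For both $v\to v'$ and $v''\to v$ we get
$$\theta'-\theta\to-\tfrac{\pi}{3},\qquad\alpha=\tfrac\pi2,\qquad\beta\to\tfrac{5\pi}6 .$$
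So the degree is again 1. ∎

## 5. The spheres, and the proof of (a)

Put $C_v=\partial M_v\subset\Sigma$ and
$$L_v=\{(a,b,c)\in Y:\ b\in M_v,\ |a|=|c|\}.$$
Let $\rho\ge0$ be a defining function for the boundary of $M_v$. On $M_v$ we can write $P/\delta=\rho\,e_1e_2$, where $e_1,e_2$ are smooth nowhere zero sections of $\mathcal A,\mathcal B$ of equal length. The map
$$\{(y,\xi)\in M_v\times\mathbb C:|\xi|^2=\rho(y)\}\longrightarrow Y,\qquad(y,\xi)\mapsto(\xi e_1,\,y,\,\bar\xi e_2)$$
shows that $L_v$ is a smoothly embedded 3-sphere. Let
$$\Lambda_v=\{(\xi e_1,\bar\xi e_2):\xi\in\mathbb C\}\subset(\mathcal A\oplus\mathcal B)|_{L_v}.$$
This is a totally real subbundle. We have
$$TY|_\Sigma=T\Sigma\oplus\mathcal A\oplus\mathcal B,\qquad TL_v|_{C_v}=TC_v\oplus\Lambda_v. \tag{4}$$
The discs meet only on $\Sigma$, so the spheres meet in exactly the same points.

Near a ramification point, choose holomorphic unitary frames of $\mathcal A$ and $\mathcal B$. Rescale $a$ and $c$ by the same holomorphic function so that $Y$ becomes $\{ac=b^2-z\}$. In the coordinates $(a,b,c)$, a sphere whose path ends there is a linear subspace
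$$e^{i\varphi}\{b\in\mathbb R,\ c=-\bar a\}. \tag{5}$$

**Lemma 5.** *For $N$ large and $s_*$ small, each form (1) can be changed by the differential of a compactly supported form to a form $\omega'$ that tames $I$ and vanishes on every $L_v$.*

*Proof.* The circle and the swap $a\leftrightarrow c$, taken in unitary frames, generate an action of $O(2)$. It is defined on each fibre of $Y^\circ$ and on a neighbourhood of each ramification point $y$. In both cases it preserves $\omega_0$.

In the coordinates $x=(a,b,c)$ at $y$, write $\omega_0=\omega_0(y)+d\nu$ with $\nu$ invariant and $\nu=O(|x|^2)$. Subtract $d(\chi\nu)$, where $\chi$ is a radial cut-off at a very small scale. This gives a taming form $\omega_1$ that is constant near each $y$. An $O(2)$-invariant Hermitian form is $A(|a|^2+|c|^2)+B|b|^2$, so $\omega_1$ vanishes on the subspaces (5) near $y$.

The form $\omega_1$ also vanishes on the 2-spheres in which $L_v$ meets the fibres. Indeed, each point of such a 2-sphere is fixed by an element of $O(2)$ that reverses its orientation.

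Let $t$ parametrise the path of $v$. Since $\omega_1$ is closed and $H^1(S^2)=0$, it follows that $\omega_1|_{L_v}=dH_v\wedge dt$ for a function $H_v$ vanishing near the two poles. Extend $H_v$ to a compactly supported function on $Y$. The paths cross transversally and two at a time. So there is a 1-form $\lambda_v$ on $S$ that restricts to zero on the other paths, and to $dt$ on the path of $v$ outside arbitrarily small neighbourhoods of its ends. Put
$$\eta=\sum_vH_v\,\pi^*\lambda_v,\qquad\omega_2=\omega_1-d\eta+N\pi^*\omega_S .$$
Then $\omega_2$ vanishes on every $L_v$. We have $|d\eta(X,IX)|\le C|X|\,|\pi_*X|$ for a constant $C$, so $\omega_2$ tames $I$ for large $N$.

By Lemma 1, $\kappa_i=d\nu_i$ near the spheres for some compactly supported $\nu_i$. For small $s_i>0$, take $\omega'=\omega_2+\sum s_i(\kappa_i-d\nu_i)$. ∎

**Lemma 6.** *The spheres are graded and pairwise transverse, and the Maslov indices of their intersections are the degrees (2) and (3).*

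*Proof.* The form $da/a$ takes the value $i$ on the generator of the circle action. So the phase of the volume form on $L_v$ is the phase of $M_v$, and $\theta$ grades $L_v$.

Suppose $T_xL'$ is obtained from $T_xL$ by multiplying the vectors of a basis by $e^{-i\varphi_1},e^{-i\varphi_2},e^{-i\varphi_3}$, with $0<\varphi_j<\pi$. Then the intersection is transverse, and by the standard formula its index in $CF^*(L,L')$ is $(\theta'-\theta+\sum\varphi_j)/\pi$. Taming suffices here, since the taming forms for which both planes are Lagrangian form a convex set.

At a common end, (5) gives the angles $\psi/2,\psi/2,\psi/2$. At a crossing, $e_1e_2$ is a positive multiple of $\partial_bP/\delta$ times the outgoing direction of the arc. So $\Lambda'=e^{-i\beta/2}\Lambda$, and (4) gives the angles $\alpha,\beta/2,\beta/2$. ∎

**Proof of (a).** For $v\ne v'$, the complex $CF^*(L_v,L_{v'})$ has a basis consisting of the arrows $v\to v'$ in degree 1 and the arrows $v'\to v$ in degree 2. By duality, its cohomology has the same description for a quiver $Q'$ obtained from $Q$ by deleting some 2-cycles. In particular $Q'=Q$ if $Q$ has no 2-cycles.

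Take the model (F3) of the full subcategory on the $L_v$. A pairing $\langle\mu^{k-1}(x_{k-1},\dots,x_1),x_k\rangle$ can be non-zero only if $\sum(|x_i|-1)=0$. If some $x_i$ is a unit, the pairing is fixed by unitality and cyclicity. Otherwise all the $x_i$ have degree 1, and these pairings define a potential $W'$ on $Q'$. So the model is $\mathcal C(Q',W')$.

Let $W$ be $W'$ plus the sum of the deleted 2-cycles. This adds only acyclic summands to the morphism spaces. Hence $\mathcal C(Q,W)\simeq\mathcal C(Q',W')$ embeds fully faithfully. ∎

## 6. Genericity

### 6.1 Two reductions

**Lemma 7.** *Chordless cycles are primitive. For every cycle $\tau$ there is a cycle $\tau_0$, visiting some of the vertices of $\tau$ in the same cyclic order, such that one of the following holds:*

- *$\tau_0$ is chordless;*
- *$m=1$, and $\tau_0$ is a black triangle with no backward arrows between its vertices.*

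*Proof.* Every arrow lies on exactly one ring. If a chordless cycle is not a ring, two of its consecutive arrows are sides of one small triangle. If the third side is an arrow, the cycle is that triangle. Otherwise the two arrows are half of a white quadrilateral. The preceding and following arrows then form the other half, because the only alternative at a vertex on an edge of $\Delta$ is to turn round a black triangle.

Given $\tau$, choose $\tau_0$ as short as possible. Its vertices are distinct, and every arrow between them is parallel to one of its own. So it is chordless unless it contains a multiple arrow.

Two parallel arrows lie in different triangles of $\Delta$, so their ends lie on edges and they belong to rings with $j=1$. For $m\ge2$, no vertex has two outgoing arrows of this kind. For $m=1$, a double arrow $v\rightrightarrows v'$ means that both black triangles at $v'$ contain $v$. By minimality $\tau_0$ has the vertices of one of them, and we replace it by that triangle. ∎

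**Lemma 8.** *Fix corners of degree 1. Suppose that one $I$-holomorphic polygon with these corners is an embedded polygon in $\Sigma$ with convex corners. Then every $I$-holomorphic polygon with these corners lies in $\Sigma$, and the embedded convex ones are regular in $Y$.*

*Proof.* For a polygon $f$, let $\bar\partial_f$ be the Cauchy–Riemann operator on $f^*(\mathcal A\oplus\mathcal B)$ with boundary conditions $\Lambda_v$ and decay at the corners. Its index depends only on the corners, because the spheres are simply connected, the bundle comes from $S$, and $\pi_2(S)=0$.

For a polygon in $\Sigma$, (4) splits the deformation operator into that in $\Sigma$ and $\bar\partial_f$. An embedded convex polygon is rigid and regular in $\Sigma$ [Se, §13]. Its expected dimension in $Y$ is also zero, since its corners have degree 1. So $\bar\partial_f$ has index zero for every $f$.

We claim that $\bar\partial_f$ is invertible. If not, it has a non-zero kernel element $(a,c)$ and a non-zero cokernel element. By Serre duality, the latter is a pair $(a^*,c^*)$ of decaying holomorphic 1-forms with values in the dual bundles, which pairs with $\Lambda_v$ to give real forms along the boundary. Both $(a,c)$ and $(ia,-ic)$ have boundary values in $\Lambda_v$. So
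$$aa^*+cc^*\qquad\text{and}\qquad i(aa^*-cc^*)$$
are holomorphic 1-forms on the disc that are real along the boundary and decay exponentially on the strip-like ends. Their primitives are continuous on the closed disc and have constant imaginary part on its boundary, so they are constant. Thus $aa^*=cc^*=0$. Neither $a$ nor $c$ vanishes identically, because $|a|=|c|$ on the boundary. Hence $a^*=c^*=0$, a contradiction.

This proves regularity. Moreover, the coordinates $(a,c)$ of $f$ itself lie in $\ker\bar\partial_f$. So they vanish, and $f$ lies in $\Sigma$. ∎

### 6.2 The polygons

**Lemma 9.** *Let $\tau_0$ be as in Lemma 7. If it is a black or white cycle, its structure constant is $\pm q^A$ for some $A$. If it is a ring, its structure constant is $\pm q^A\pm q^{A'}$, where $A-A'=\langle[\omega],Z\rangle$ for a fixed non-zero class $Z\in H_2(Y;\mathbb R)$.*

*Proof.* Suppose first that $\tau_0$ is a black triangle whose three spheres meet at one point. This covers every black triangle when $m=1$. By Lemma 2, the constant triangle is the only polygon, broken or not. Its index is zero. Its kernel is zero too, since a decaying holomorphic map to a vector space with boundary on Lagrangian subspaces has zero energy. So it is regular, and (F2) applies.

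Otherwise $\tau_0$ is chordless with distinct corners. There are no broken polygons: non-consecutive spheres are disjoint, and any other breaking would contain a possibly broken strip from a point to itself.

Let $C$ be the union of the curves $C_v$ for $v\in\tau_0$. They meet only at the corners. At a given corner, two opposite quadrants have their sides in the order prescribed by $\tau_0$. Let $\Pi$ and $\Pi'$ be the components of $\Sigma\setminus C$ containing them. We claim that, with suitable labelling:

> (∗) $\Pi$ is a convex polygon with the given corners. For a ring, $\Pi'$ is a second such polygon. Otherwise $\Pi'$ has larger base area than $\Pi$.

Granting this, the Riemann map of $\Pi$ is a holomorphic polygon. By Lemma 8, every polygon with these corners lies in $\Sigma$. By the open mapping theorem it covers one of the two quadrants, and hence all of $\Pi$ or all of $\Pi'$. By Lemma 2 its base area equals that of $\Pi$. So it is the Riemann map of $\Pi$ or, for a ring, of $\Pi'$. These are regular by Lemma 8, and (F2) gives the stated formulas.

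We verify (∗) in the model, using its flat area.

*A black triangle with a detour.* In the coordinate $b=\sqrt w$ on $\Sigma$, take $\Pi=\{|b|<\sqrt\epsilon,\ |\arg b|<\pi/6\}$. The detour does not cut off the opposite sector, so $\Pi'$ is larger.

In the remaining cases, no black triangle has all three vertices in $\tau_0$. So we may replace each $C_v$ by the curve traced by the ends of the free segments over all the legs of $v$. To do this, retract the thin finger traced by the parked root, and slide the other strand of the detour onto the ramification point. This is an isotopy of $C$ that changes areas by $O(\epsilon)$. The picture now has all the symmetries of $T$, and it has the following property:

> (†) The root $\zeta^{-k}$ at $v$ lies on $C_v$ along legs $k\pm1$. It is the free root of the white triangle centred at $v-\zeta^k$, which lies between those legs.

The legs joining consecutive vertices of $\tau_0$ bound an immersed disc $R$ in $S$, with angles $2\pi/3$ at their feet. We shall lift $R$ to immersed polygons in $\Sigma$ with angles $\pi/3$ and boundary on $C$. The boundary of each lift is a simple closed curve, and $\Sigma$ is not a sphere. So each lift is embedded and is a component of $\Sigma\setminus C$.

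*A white cycle.* There is no branch point inside $R$. By (†), the sheet of the free root gives $\Pi$. The cycle has a vertex $v$ interior to $T$, and we may suppose that $R$ lies between its legs 1 and 2. At the foot of leg 1, the opposite quadrant lies on the sheet through the root $\zeta$ at $v$. That sheet does not meet $C$ along leg 2. So $\Pi'$ contains a lift of $R$ and extends beyond it.

*The $j$-th ring round $p$.* Regard $p$ as the corner $z=n$ of each triangle in turn. Near $p$, number the sheets by their approximate values $1,\dots,n$. This is their order in the radial direction, so the numbering is consistent round $p$. The vertices of the ring have $x_0=n-j$, and their legs 1 and 2 bound $R$.

Sheet $j+1$ is parked on $x_0\ge n-j$, so it is unramified inside $R$. It equals 1 at each vertex of the ring. By (†) it gives a polygon.

Sheet $j$ is parked on $x_0\ge n-j+1$. The remaining branch points inside $R$ are the feet of the legs 0 of the vertices of the ring. So sheet $j$ extends over $R$ slit along these legs. It is the free root on the white triangles centred at $v-\zeta$ and $v-\zeta^2$, for $v$ in the ring. By (†) it gives a second polygon, whose boundary passes smoothly through the ramification points at the ends of the slits. This proves (∗).

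Finally, join the boundaries of these two polygons inside the simply connected spheres $L_v$, to form a 2-cycle $Z$. Then $\langle[\omega],Z\rangle=A-A'$. Each polygon meets $\pi^{-1}(D)$ once, transversally, and they meet it in different planes. So $Z$ has intersection number $\pm1$ with one plane, and $Z\ne0$. ∎

### 6.3 Proof of (b)

Let $U$ be the set of classes of the forms (1), minus the finitely many hyperplanes $\langle[\omega],Z\rangle=0$. It is open and non-empty. For $[\omega]\in U$, every structure constant in Lemma 9 is non-zero, whatever the signs.

Let $\tau_0$ be as in Lemma 7, of length $k$. If $k=2$, then $\mu^1\neq0$, so $\tau_0$ is one of the 2-cycles added to $W$ in §5. If $k\ge3$, then $\mu^1$ vanishes between distinct spheres of $\tau_0$, and non-consecutive spheres are disjoint. For a quasi-isomorphism $F$ to the cyclic model, the functor equation along $\tau_0$ therefore reduces to
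$$F^1\mu^{k-1}(x_{k-1},\dots,x_1)=\mu^{k-1}(F^1x_{k-1},\dots,F^1x_1).$$
In either case, $W$ contains with non-zero coefficient a cycle $a_1\cdots a_k$ with the same vertices as $\tau_0$. In particular it contains every chordless cycle.

For degenerate triangulations, a primitive cycle $\tau$ may fail to be chordless. Take $a_1\cdots a_k$ as above, and write $\tau=p_1\cdots p_k$ with each path $p_i$ parallel to $a_i$. Consider substitutions that replace each arrow by a linear combination of parallel paths of bounded length. The coefficient of $\tau$ in the image of $W$ is a polynomial function of the substitution. It is not identically zero, as we see by sending $a_i\mapsto p_i$ and all other arrows to 0.

A generic substitution is therefore invertible and makes the coefficients of all primitive cycles non-zero. Let $W_{[\omega]}$ be the image of $W$ under such a substitution. It is gauge equivalent to $W$, so it satisfies both (a) and (b). ∎
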